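# Complete Gibbs identities of the multimicrocanonical distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A microcanonical distribution with $n$ integrals of motion and $m$ external parameters obeys an exact Gibbs identity. This is the first of a finite chain of identities, which say that a reparametrization invariant $n$-form is closed. We prove that the chain is complete. Any density of states and any strictly positive force moments, up to any finite order, that satisfy it are realized exactly and locally by commuting integrals with $n+1$ degrees of freedom. The corresponding global statement holds at all orders if and only if $n=1$ or $m=1$. We also give an $N$-particle ensemble in which no nonconstant scalar entropy satisfies the Gibbs relation, and in which Boltzmann's entropy has asymptotically the smallest possible error.

## I. INTRODUCTION

The microcanonical thermodynamics of Gross [1] treats finite systems directly. Velázquez and Guzmán [2] extended it to states fixed by several integrals of motion. They showed that this multimicrocanonical distribution is invariant under reparametrization of the integrals, derived an exact Gibbs identity for it, and asked for an entropy that is a scalar. Here we determine all the local relations that hold in general between its density of states and the moments of its generalized forces.

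Write $x=(I,a)\in\mathbb R^n\times\mathbb R^m$, $\partial_i=\partial/\partial I^i$ and $\partial_\alpha=\partial/\partial a^\alpha$. Repeated indices are summed. A *system over an open set* $O\subset\mathbb R^{n+m}$ consists of a phase space with Liouville measure $dX$ and smooth functions $I^i(X;a)$. These are defined on an open set of pairs $(X,a)$, and $(X,a)\mapsto(I(X;a),a)$ is a proper submersion onto $O$. The generalized forces form the $n\times m$ matrix $F^i_\alpha=-\partial I^i(X;a)/\partial a^\alpha$.

Fix $r\ge\min(n,m)$, and let $\mathcal P$ be the space of polynomials of degree at most $r$ in $F$. The density of states $\Omega$ and the force moments are collected in

$$\mu_x(g)=\Omega\,\langle g(F)\rangle=\int g(F(X;a))\,\delta(I-I(X;a))\,dX,\qquad g\in\mathcal P. \tag{1}$$

With $\bar F=\langle F\rangle$ and $\mathcal D_\alpha=\partial_\alpha-\bar F^j_\alpha\partial_j$, the identity of [2] reads

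$$\partial_\alpha\Omega=\partial_j(\Omega\bar F^j_\alpha),\qquad\text{that is,}\qquad \mathcal D_\alpha\ln\Omega=\partial_j\bar F^j_\alpha . \tag{2}$$

The ordinary Gibbs relation, $\mathcal D_\alpha S=0$, has no divergence term.

Put $F^i=F^i_\alpha da^\alpha$ and $\Phi^{i_1\dots i_k}=\mu(F^{i_1}\wedge\dots\wedge F^{i_k})$, where $\mu$ acts on the coefficients. These coefficients are the $k\times k$ minors of $F$. Every system satisfies

$$d_a\Phi^{i_1\dots i_k}=\partial_j\Phi^{j\,i_1\dots i_k},\qquad k=0,\dots,n. \tag{3}$$

The case $k=0$ is (2). The case $k=1$ is an exact Maxwell relation:

$$\partial_\alpha(\Omega\bar F^i_\beta)-\partial_\beta(\Omega\bar F^i_\alpha)=\partial_j\big(\Omega\,\langle F^j_\alpha F^i_\beta-F^j_\beta F^i_\alpha\rangle\big).$$

Our main result is the converse. A *moment field* is any smooth map $x\mapsto\mu_x\in\mathcal P^*$. It is *strictly positive* if $\mu_x(g)>0$ for every nonzero $g\ge0$ in $\mathcal P$. For the moments of a system, this excludes only force distributions concentrated on the zeros of such a polynomial. A strictly positive moment field satisfying (3) is called *admissible*.

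An *oscillator system* is a system with phase space $\mathbb R^{2n+2}$ whose functions $I^i$ Poisson commute and whose level sets are diffeomorphic to $S^3\times\mathbb T^{n-1}$. The $I^i$ are then integrals of the Hamiltonian $I^1$.

**Theorem 1.** *Near each point of its domain, every admissible moment field is exactly the field (1) of an oscillator system.*

Thus any differential equation or inequality among these moments that holds for all systems already holds for all admissible fields. For the mean forces alone we obtain the following.

**Corollary.** *Let $n\ge2$. Smooth functions $\Omega>0$ and $\bar F^i_\alpha$ are locally the density of states and mean forces of commuting integrals if and only if they satisfy (2).*

**Theorem 2.** *(a) If $\min(n,m)=1$, every admissible field given near a closed box is realized near that box by an oscillator system.*

*(b) If $n,m\ge2$ and $r\ge6$, there are an admissible field on $\mathbb R^{n+m}$ and a closed box near which no system realizes it.*

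The necessity of (3) is an averaged form of the familiar fact that a smooth graph is a current without interior boundary [3]. The closest converses are the superposition principles for $m=1$ [4] and for $n=1$ [5]. They decompose a solution of (2) into curves or Lipschitz graphs, and they reproduce the averages of functions affine in $F$. When $n,m\ge2$, the constraint (2) is known to be globally insufficient [5,6]. Related results are the approximate realization of prescribed tangent distributions by polyhedral chains [7] and the characterization of gradient distributions by quasiconvexity [8].

Theorem 1 holds in all dimensions, prescribes the nonlinear moments as well, and gives an exact smooth realization. Its proof adapts the strategy of Nash's embedding theorem [9,10], which Lê applied to a different inverse problem in statistics [11].

Section V concerns the entropy. For $n=1$ the logarithm of the phase volume satisfies the Gibbs relation exactly [12–14]. Rugh extended this to additional integrals that do not depend on $a$ [15], and the parameter-dependent case is recorded as open in [16]. We show that at the level of the ensemble there is no general extension.

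As in [2], ergodicity is not assumed. The systems constructed below are not ergodic on their level sets, and our theorems do not address what such a hypothesis would add.

## II. GEOMETRICAL ASPECTS

The construction rests on the following facts.

- **The identities (3) are necessary.** Work locally in $a$, and let $\chi(I)$ be a test function. Then
$$\int\chi\,\Phi^{i_1\dots i_k}\,d^nI=\int\chi(I(X;a))\,F^{i_1}\wedge\dots\wedge F^{i_k}\,dX .$$
At fixed $X$ we have $d_aF^i=0$ and $d_a\chi=-(\partial_j\chi)F^j$. Applying $d_a$ and integrating by parts in $I$ gives (3).

- **They say that one form is closed.** To a moment field associate
$$\Theta(\mu)=\mu\big((dI^1+F^1)\wedge\dots\wedge(dI^n+F^n)\big). \tag{4}$$
Up to sign, its coefficients are the moments of all the minors, including the constant $1$. If $\iota_i$ denotes contraction with $\partial_i$, then
$$\Theta=\sum_k\sum_{i_1<\dots<i_k}\Phi^{i_1\dots i_k}\wedge\iota_{i_k}\cdots\iota_{i_1}d^nI,$$
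$$d\Theta=\sum_k\sum_{i_1<\dots<i_k}\big(d_a\Phi^{i_1\dots i_k}-\partial_j\Phi^{j\,i_1\dots i_k}\big)\wedge\iota_{i_k}\cdots\iota_{i_1}d^nI .$$
Hence (3) is equivalent to $d\Theta=0$.

- **This form is reparametrization invariant.** Let $y=y(I,a)$ be new integrals with $\det\partial_Iy>0$. The forces become $\tilde F=(\partial_Iy)F-\partial_ay$, and $\tilde\Omega=\Omega/\det\partial_Iy$. Since $dy+\tilde F\,da=(\partial_Iy)(dI+F\,da)$, the form $\Theta$ and the vector fields $\mathcal D_\alpha$ are unchanged. Admissibility and realizability by an oscillator system are also preserved.

- **Strictly positive functionals are atomic.** The convex cone generated by the evaluations $g\mapsto g(P)$ has the nonnegative polynomials as its dual cone. Its interior is therefore the set of strictly positive functionals. So this set is open, and each of its elements is a finite positive combination of evaluations.

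- **Foliations give elementary solutions.** Let $B\subset\mathbb R^{n+m}$ be a closed ball. Let $\mathcal C$ be the convex open set of $J\in C^\infty(B,\mathbb R^n)$ with $\|\partial_IJ-\mathbb 1\|<1$ in operator norm. For $J\in\mathcal C$ put
$$\rho=\det\partial_IJ,\qquad F=(\partial_IJ)^{-1}\partial_aJ,\qquad \mu[J](g)=\rho\,g(F). \tag{5}$$
Then $\Theta(\mu[J])=dJ^1\wedge\dots\wedge dJ^n$, which is closed.

A *path* is a smooth curve $\theta\in[0,1]\mapsto J_\theta\in\mathcal C$ with $J_\theta(I,a)=I$ near both ends. Let $\mathcal M$ be the set of the fields $\int_0^1\mu[J_\theta]\,d\theta$ obtained from paths.

**Lemma 1.** *Every element of $\mathcal M$ is realized over the interior of $B$ by an oscillator system.*

*Proof.* Add a constant vector to the path so that all its components are positive. On $\mathbb R^{2n+2}$ let $A_k=\pi(q_k^2+p_k^2)$ for $k=0,\dots,n$, and put

$$\theta=\frac{A_0}{A_0+A_1},\qquad y^1=\tfrac12(A_0+A_1)^2,\qquad y^k=A_k\quad(k\ge2).$$

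On the set where all $y^k>0$, these functions are smooth and commute. They define a proper map onto $[0,1]\times(0,\infty)^n$ which carries Liouville measure to $d\theta\,d^ny$.

The slices of $B$ at fixed $a$ are convex, so each $J_\theta(\cdot,a)$ is a diffeomorphism onto its image. Define $I(X;a)$ by $J_\theta(I,a)=y$, on the open set where this has a solution with $(I,a)$ interior to $B$. The $I^i$ commute because they depend only on $\theta$, $y$ and $a$.

In polar coordinates, $y$ fixes the radii and $\theta$ is a function on $S^3$. We therefore have a proper submersion whose level sets are graphs over $S^3\times\mathbb T^{n-1}$. Implicit differentiation shows that the forces are those of (5). The substitution $d^ny=\rho\,d^nI$ turns (1) into $\int\mu[J_\theta]\,d\theta$. ∎

## III. LOCAL REALIZATION

Let $\mathcal E$ be the Fréchet space of all moment fields on $B$ with $d\Theta=0$, with the $C^\infty$ topology. The main step is to show that $\mathcal M$ has interior points in $\mathcal E$. We use two published results.

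1. A smooth tame map between tame Fréchet spaces is locally surjective if its derivative has a smooth tame family of right inverses [17, Theorem III.1.1.3].
2. A function on matrices that is affine along every rank-one line is a linear combination of $1$ and the minors [18].

The space $\mathcal E$ is tame. Indeed, if $K$ is the homotopy operator of the Poincaré lemma on $B$, then $dK$ is a tame projection onto the closed $n$-forms. So $\mathcal E$ is a tame direct summand of $C^\infty(B,\mathcal P^*)$.

**Lemma 2.** *There is a path $J_\theta=I+P_\theta a+V_\theta(a)$ whose moment field $\mu^*$ is interior to $\mathcal M$. Here $P_\theta$ is a matrix, and $V_\theta$ is a trigonometric polynomial with integer frequencies of size at most $2$ in each variable.*

*Proof.* For $J\in\mathcal C$ put $D_\alpha=\partial_\alpha-F^j_\alpha\partial_j$ and $Z^k_{\alpha\beta}=D_\alpha F^k_\beta$. Since $D_\alpha J=0$, also $[D_\alpha,D_\beta]J=0$, and so $Z$ is symmetric in $\alpha,\beta$. Let $\mathcal H=\mathcal P\oplus\mathcal H_1$, where $\mathcal H_1$ consists of the polynomials that are linear in $Z$ and of degree at most $r$ in $F$.

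*Step 1: choice of the path.* Choose a finite set of matrices $P$ on which no nonzero element of $\mathcal P$ vanishes identically. Let $V$ range over

$$0,\qquad e_k\cos(a^\alpha+a^\beta),\qquad e_k\sin(a^\alpha+a^\beta),\qquad 1\le k\le n,\quad \alpha\le\beta .$$

Enumerate the maps $I+Pa+V(a)$ as $J_{(s)}$. They have $\rho=1$, $F_s=P+\partial_aV$ and $Z_s=\partial_a^2V$.

At any point $x$, an element $h\in\mathcal H$ that vanishes at all the pairs $(F_s,Z_s)$ is zero. To see this, fix $V$ and vary $P$, which gives $h(\cdot,\partial_a^2V)\equiv0$. The Hessians $\partial_a^2V$ include $0$ and span the space of all $Z$, so $h=0$.

Take a piecewise linear curve through these maps, and parametrize it smoothly as a path that equals $J_{(s)}$ on an interval $\Delta_s$. Choose the $\Delta_s$ disjoint and away from the ends, and take $\chi_s\in C_c^\infty(\Delta_s)$ with integral $1$. For $u=(u_s)$, with $u_s\in C^\infty(B,\mathbb R^n)$ small in $C^2$, define

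$$T(u)=\int_0^1\mu\Big[J_\theta+\sum_s\chi_s(\theta)u_s\Big]d\theta\in\mathcal M .$$

This is a smooth nonlinear differential operator, hence a smooth tame map into $\mathcal E$.

*Step 2: the derivative.* Write a variation of $J$ as $\delta J=w^j\partial_jJ$. Varying $\rho=\det\partial_IJ$ and the equation $D_\alpha J=0$ gives

$$\delta\rho=\partial_j(\rho w^j),\qquad \delta F^j_\alpha=D_\alpha w^j+w^k\partial_kF^j_\alpha .$$

Let $g^\alpha_j$ and $g^{\alpha\beta}_{jk}$ be the first and second derivatives of $g$. Then

$$\delta(\rho g)=\partial_j(\rho w^jg)+\rho D_\alpha(w^jg^\alpha_j)-\rho w^jg^{\alpha\beta}_{jk}Z^k_{\alpha\beta}.$$

Identity (2) for $\mu[J]$ gives $\rho D_\alpha f=\partial_\alpha(\rho f)-\partial_k(\rho F^k_\alpha f)$ for every $f$.

Apply this along the perturbed path. A variation $v$ of $u$ corresponds to $w=(\partial_IJ)^{-1}\sum_s\chi_sv_s$. Define

$$W^j(h)=\int_0^1\rho\,w^j\,h(F,Z)\,d\theta,\qquad h\in\mathcal H .$$

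We obtain

$$(DT(u)v)(g)=\partial_jW^j(g)+\partial_\alpha W^j(g^\alpha_j)-\partial_kW^j(F^k_\alpha g^\alpha_j)-W^j\big(g^{\alpha\beta}_{jk}Z^k_{\alpha\beta}\big).$$

Split $W=(W_0,W_1)$ into its restrictions to $\mathcal P$ and $\mathcal H_1$. The last formula takes the form

$$DT(u)v=\mathcal LW_0-W_1\circ H,\qquad (Hg)_j=g^{\alpha\beta}_{jk}Z^k_{\alpha\beta}, \tag{6}$$

where $\mathcal L$ is a differential operator with constant coefficients.

*Step 3: $W$ can be prescribed.* At each point, $W=\Lambda v$ for a matrix $\Lambda$ that depends smoothly on $x$ and on the $2$-jet of $u$. At $u=0$ we have $W^j(h)=\sum_sv^j_s\,h(F_s,Z_s)$, so $\Lambda$ is onto by Step 1. By compactness of $B$ it remains onto for $u$ small in $C^2$. Any smooth $W$ is then produced by

$$v=\Lambda^T(\Lambda\Lambda^T)^{-1}W. \tag{7}$$

*Step 4: solving (6).* By Cartan's formula, the variation of $dJ^1\wedge\dots\wedge dJ^n$ is $d\iota_w(dJ^1\wedge\dots\wedge dJ^n)$. Applying this to the variation (7) with $W_1=0$ shows that, for every $W_0$,

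$$\Theta(\mathcal LW_0)=d\eta(W_0),\qquad \eta(W_0)=\sum_j(-1)^{j-1}W_0^j\Big(\bigwedge_{i\ne j}(dI^i+F^i)\Big).$$

The linear map $\eta$ has constant coefficients, and it is onto the $(n-1)$-forms. Indeed, consider a monomial $dI^A\wedge da^C$ with $|A|+|C|=n-1$. Choose $j\notin A$, and match the indices $i\notin A\cup\{j\}$ with the elements $\alpha_i$ of $C$. Put $F^i=t_i\,da^{\alpha_i}$ for these indices and $F^i=0$ for the others. Up to sign, the monomial is the coefficient of $\prod t_i$ in $\bigwedge_{i\ne j}(dI^i+F^i)$.

Now let $\nu\in\mathcal E$. Using a fixed linear right inverse of $\eta$, choose $W_0$ with $\eta(W_0)=K\Theta(\nu)$. Then $\Theta(\mathcal LW_0)=\Theta(\nu)$, so $\nu-\mathcal LW_0$ vanishes on $1$ and on all minors.

Suppose $Hg=0$. Setting $Z^k_{\alpha\beta}=b^k\xi_\alpha\xi_\beta$ and contracting with $b^j$ shows that $g$ is affine along rank-one lines. By the second result quoted above, $\nu-\mathcal LW_0$ therefore vanishes on $\ker H$. Fix a linear map $H^+$ with $HH^+H=H$, and put

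$$W_1=-(\nu-\mathcal LW_0)\circ H^+ .$$

Since $g-H^+Hg\in\ker H$ for every $g$, equations (6) and (7) give $DT(u)v=\nu$.

This right inverse is composed of $K$, differential operators and smooth pointwise operations. It is thus smooth tame in $(u,\nu)$. By the first result quoted above, the image of $T$ contains a neighbourhood of $\mu^*=T(0)$. ∎

**Lemma 3.** *The set $\mathcal M$ is convex. Its closure contains every $\mu[J]$ with $J\in\mathcal C$, and every average of such fields over a compact smooth family. There is a constant field $c$, with $c(1)=1$ and $c(F)=0$, such that $\delta c+(1-\delta)\kappa$ is interior to $\mathcal M$ for all $\kappa\in\overline{\mathcal M}$ and $0<\delta\le1$.*

*Proof.* Convexity follows by concatenating paths. A path can stay at $J$ for all but an arbitrarily short time, so $\mu[J]\in\overline{\mathcal M}$. Averages over compact smooth families are $C^\infty$ limits of Riemann sums.

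Fix an integer $M>2r$. Let $c$ be the mean of the fields of the finitely many paths

$$I\pm\big(P_\theta a+V_\theta(a+b)\big),\qquad b\in\tfrac{2\pi}{M}\{0,\dots,M-1\}^m .$$

Each moment is a trigonometric polynomial with frequencies of size at most $2r$ in each variable, so the mean over $b$ is constant. Clearly $c(1)=1$, and the two signs give $c(F)=0$.

In a convex set, a convex combination of an interior point and a point of the closure is interior whenever the first has positive weight. One of the fields averaged in $c$ is $\mu^*$, so $c$ is interior. The same fact gives the last assertion. ∎

**Proof of Theorem 1.** Dilating $\mathbb R^{2n+2}$ multiplies all moments by an arbitrary positive constant and preserves commutation. We may therefore assume that the point is $x=0$ and that $\mu_0(1)=1$. Let $B$ be the unit ball.

For small $\delta>0$ we can write $\mu_0=\delta c+(1-\delta)\kappa$ with $\kappa$ strictly positive and $\kappa(1)=1$. Then $\kappa$ is a convex combination of evaluations, and evaluation at $P$ is the field $\mu[I+Pa]$. By Lemma 3, the constant field $\mu_0$ is interior to $\mathcal M$.

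The fields $x\mapsto\mu_{\varepsilon x}$ belong to $\mathcal E$ and tend to $\mu_0$ in $C^\infty(B)$ as $\varepsilon\to0$. For small $\varepsilon$, Lemma 1 realizes such a field by integrals $I(X;a)$. The integrals $\varepsilon I(X;a/\varepsilon)$ then have the moment field $\varepsilon^{-n}\mu$ on $|x|<\varepsilon$. A dilation of the phase space removes the constant. ∎

**Proof of the Corollary.** Work on a small box and grade forms by their degree $k$ in $da$. Closedness of $\Theta=\sum_k\Theta_k$ means $d_a\Theta_k+d_I\Theta_{k+1}=0$ for all $k$. The data give $\Theta_0$ and $\Theta_1$, and (2) is the equation with $k=0$.

Suppose the equations hold below $k$. Then $d_Id_a\Theta_k=0$. If $k<n$, the Poincaré lemma in $I$ supplies $\Theta_{k+1}$. If $k=n$, the form $d_a\Theta_n$ is closed and depends only on $a$, so it equals $d_a\zeta(a)$. We then replace $\Theta_n$ by $\Theta_n-\zeta$, which leaves the data unchanged because $n\ge2$.

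Let $x_0$ be the given point, and let $\kappa$ be $\Omega(x_0)$ times the moments of a nondegenerate Gaussian with mean $\bar F(x_0)$. Add constants to the $\Theta_k$ with $k\ge2$ so that $\Theta=\Theta(\kappa)$ at $x_0$. On a complement of the span of the minors in $\mathcal P$, take the moments equal to those of $\kappa$. The resulting field is admissible near $x_0$, and Theorem 1 applies. ∎

For $n,m\ge2$, the number $n+1$ of degrees of freedom is optimal among commuting integrals with connected level sets. Such integrals need at least $n$ degrees of freedom. With exactly $n$, the action variables are $n$ independent solutions of $\mathcal D_\alpha S=0$ [19]. Now take $\Omega=1$, let $\bar F^1_1$ equal the second parameter, and set the other mean forces to zero. These data satisfy (2). They have $[\mathcal D_1,\mathcal D_2]=\partial/\partial I^1$, so there are at most $n-1$ independent solutions.

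## IV. GLOBAL ASPECTS

**Proof of Theorem 2(a).** We first find a representation near the box in which $\Theta=d^ny$. For $n=1$ we have $\Theta=dy$ with $\partial_Iy=\Omega>0$, and this $y$ serves.

Let $m=1$ and $n\ge2$, and take a slightly larger box $Q\times[a_0,a_1]$. Extend $\Omega$ from a neighbourhood of it to a positive function on $\mathbb R^n\times[a_0,a_1]$. Do this so that $\Omega-1$ has compact support and $\int(\Omega-1)\,d^nI$ does not depend on $a$. Extend $\Omega\bar F$ with compact support.

The error in (2) has zero integral in $I$, and it has compact support in the connected set $\mathbb R^n\setminus Q$. By the Poincaré lemma with compact supports, it is the divergence of a field compactly supported in that set and smooth in $a$. Adding this field to $\Omega\bar F$ restores (2).

Let $y$ be the initial point at $a_0$ of the integral curves of $\mathcal D_1$. Then (2) gives $\Theta=\Omega(y,a_0)\,d^ny$. Replacing $y^1$ by a primitive of $\Omega(y,a_0)$ in $y^1$ gives $\Theta=d^ny$.

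In both cases we may now assume $\mu(1)=1$ and $\mu(F)=0$. Let $\mathcal A\subset\mathcal P^*$ be the affine space defined by these conditions, and let $\mathcal A_+$ be its open convex subset of strictly positive elements. There are no higher minors, so every field with values in $\mathcal A$ satisfies (3).

Interpolating with the moments of the standard Gaussian by a cutoff, we extend $\mu$ to an $\mathcal A_+$-valued field on a large ball $B$. For small $\delta$, the field $(\mu-\delta c)/(1-\delta)$ is again $\mathcal A_+$-valued. By Lemmas 1 and 3, it suffices to show that every $\mathcal A_+$-valued field $\mu$ lies in $\overline{\mathcal M}$.

For $V\in C^\infty(\mathbb T^m,\mathbb R^n)$ let $\nu_V\in\mathcal A$ be the moments of the distribution of $\nabla V$. Any two $n\times m$ matrices now differ by rank at most one. Hence every finitely supported probability measure of mean zero is a laminate of finite order. Such a measure is a limit of gradient distributions of smooth compactly supported maps on a cube, with uniformly bounded gradients [20]. Therefore the closure of the set of the $\nu_V$ contains $\mathcal A_+$.

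By compactness, $\mu(B)$ lies in the interior, relative to $\mathcal A$, of the convex hull of finitely many $\nu_V$. Join these maps by a smooth curve $V_t$, $0\le t\le1$. The means $\int h(t)\nu_{V_t}dt$, over smooth positive probability densities $h$, form a convex set whose closure contains that hull. So each $\mu_x$ is interior to a simplex of such means. Barycentric coordinates and a partition of unity then give a smooth $h(x,t)>0$ with

$$\int_0^1h(x,t)\,dt=1,\qquad \int_0^1h(x,t)\,\nu_{V_t}\,dt=\mu_x .$$

Let $\tau(x,\cdot)$ be the inverse of $t\mapsto\int_0^th(x,t')\,dt'$, and put

$$J^\lambda_{s,b}(x)=I+\lambda^{-1}V_{\tau(x,s)}(\lambda a+b),\qquad s\in[0,1],\quad b\in\mathbb T^m .$$

These maps satisfy

$$\partial_IJ=\mathbb 1+\lambda^{-1}\,\partial_tV\otimes\partial_I\tau,\qquad \partial_aJ=\nabla V+\lambda^{-1}\,\partial_tV\otimes\partial_a\tau ,$$

so they lie in $\mathcal C$ for large $\lambda$. Average $\mu[J^\lambda_{s,b}]$ over $s$ and $b$, using $\lambda a+b$ as the variable of integration. The result is a smooth function of $(x,\lambda^{-1})$ which equals $\mu_x$ at $\lambda^{-1}=0$. It therefore converges to $\mu$ in $C^\infty(B)$, and $\mu\in\overline{\mathcal M}$. ∎

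**Proof of Theorem 2(b).** Alibert and Dacorogna [21] proved that, for some $\gamma>1$, the polynomial $f(\xi)=|\xi|^2(|\xi|^2-2\gamma\det\xi)$ on $2\times2$ matrices is quasiconvex. In particular,

$$\int f(\nabla v)\ge0\qquad\text{for all }v\in C_c^\infty(\mathbb R^2,\mathbb R^2). \tag{8}$$

We apply $f$ to the upper left block of $F$.

Let $\nu$ give mass $1/(2+2t^2)$ to each of the blocks $\pm t\mathbb 1$, and mass $t^2/(2+2t^2)$ to each of $\pm\,\mathrm{diag}(1,-1)$, with all other entries zero. Every nonconstant minor has mean zero under $\nu$. Fix $t$ so large that

$$\nu(f)=\frac{4t^2}{1+t^2}\big[1+\gamma-(\gamma-1)t^2\big]<0 .$$

Let $\psi(a^1,a^2)$ be a nonzero smooth function with values in $[0,1]$, supported in $[\frac14,\frac34]^2$. Let $\mathcal G$ be the standard Gaussian on matrices. For $0<\varepsilon<1$, the moments of

$$\mu^\varepsilon=(1-\varepsilon)\big(\psi\nu+(1-\psi)\delta_0\big)+\varepsilon\mathcal G$$

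are strictly positive and have $\Theta=d^nI$. They are thus admissible.

Suppose that a system realizes them near $[-L,L]^n\times[0,1]^m$. Fix $a^3,\dots,a^m$, so that $a$ ranges over the unit square. Let $Y$ be the set of pairs $(X,a)$ with $I(X;a)\in[-L,L]^n$, with the measure $dX\,da$. The constants below do not depend on $L$ or $\varepsilon$.

Take a cutoff $\zeta(I)$ with values in $[0,1]$ and bounded gradient, supported in $(-L,L)^n$ and equal to $1$ on $[-L+1,L-1]^n$. By properness, $z_X(a)=\zeta(I(X;a))$ extends smoothly by zero to the whole square. Call $X$ *confined* if $z_X>0$ on the square.

If $z_X$ takes both values $0$ and $1$, Morrey's inequality bounds $\int|\nabla z_X|^6da$ below by a positive constant. On the other hand, $\iint|\nabla z_X|^6\,da\,dX\le CL^{n-1}$, since $\mu^\varepsilon(|F|^6)$ is bounded. These $X$ therefore have measure $O(L^{n-1})$.

For every other unconfined pair in $Y$, the value $I(X;a)$ lies in the boundary layer of the cube. So the unconfined part of $Y$ has measure $O(L^{n-1})$. By Hölder's inequality it contributes $O(L^{n-1/3})$ to $\int_Yf(F)$.

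For confined $X$, the map $u=-(I^1,I^2)(X;\cdot)$ is smooth on the square, and $\nabla u$ is the upper left block of $F$. Let $\Sigma=[0,1]^2\setminus[\frac14,\frac34]^2$, and let $\bar u$ be the mean of $u$ on $\Sigma$. Apply (8) to $v=\chi(u-\bar u)$, where $\chi\in C_c^\infty((0,1)^2)$ equals $1$ on the inner square. The Poincaré inequality on $\Sigma$ gives

$$\int f(\nabla u)\,da\ge-C\int_\Sigma|\nabla u|^4\,da .$$

On $\Sigma$ we have $\mu^\varepsilon(|F|^4)=O(\varepsilon)$. Integrating over the confined $X$ and dividing by $(2L)^n$, we find

$$\int_{[0,1]^2}\mu^\varepsilon(f)\,da\ge-C(\varepsilon+L^{-1/3}).$$

As $\varepsilon\to0$, the left side tends to $\nu(f)\int\psi<0$. This is a contradiction for small $\varepsilon$ and large $L$. ∎

## V. SCALAR ENTROPY

We turn to the entropy $S=\ln(\Omega\,\delta I)$ of [2]. By choosing the cell $\delta I$ as a function of the state, one can obtain any scalar $S$. The question is whether some useful choice removes the divergence term from (2).

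For $n=1$ we have locally $\Theta=d\Gamma$, with $\Gamma$ the phase volume, and $\mathcal D_\alpha\ln\Gamma=0$. For $n\ge2$ the Corollary shows that nothing forces the fields $\mathcal D_\alpha$ to commute. The following example shows the consequence for every particle number.

Take $N\ge2$ free particles in a periodic planar box, with momenta $p_j$ and parameters $a=(\varphi,b)$. With $R_\varphi$ the rotation by $\varphi$, put

$$k_j=R_\varphi\big(\mathrm{diag}(e^b,e^{-b})\,p_j+e_1\big),\qquad E=\tfrac12\sum_j|k_j|^2,\qquad \Pi=\sum_jk_{j1}.$$

Thus $E$ is a kinetic energy with an anisotropic mass and a uniform vector potential. The ensemble fixes $E$ and $\Pi$. The other component of the total momentum, although conserved, is left unconstrained. Put $w=\Pi/N$ and $U=E-\Pi^2/2N$, and consider the region $U>0$.

**Theorem 3.** *(a) For every $N\ge2$, each $C^1$ solution of $\mathcal D_\varphi S=\mathcal D_bS=0$ on a connected open set is constant.*

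*(b) Let $\mathcal R$ be the region $1\le U/N\le2$, $0\le w\le1$, $(\varphi,b)\in\mathbb R^2$, and put*
$$\Delta(S)=\sup_{\mathcal R}\max\big(|\mathcal D_\varphi S|,|\mathcal D_bS|\big).$$
*Let $S_N$ be $C^1$ functions with $S_N/N\to\ln(U/N)$ uniformly on compact subsets of $\mathcal R$. Then $\liminf\Delta(S_N)\ge1$. Boltzmann's entropy with a constant cell attains this bound, since it has $\Delta=(2N-3)/(2N-1)$.*

*Proof.* The map $p_j\mapsto k_j$ preserves area. In the ensemble, the vector $(k_j-we_1)_j$ is therefore uniform on the sphere of radius $\sqrt{2U}$ in a space of dimension $2N-1$. It follows that $\Omega=C_NU^{N-3/2}$, that $\langle\sum k_{j2}\rangle=\langle\sum k_{j1}k_{j2}\rangle=0$, and that

$$\Big\langle\sum_j(k_{j1}^2-k_{j2}^2)\Big\rangle=\frac{\Pi^2}{N}-\frac{2U}{2N-1}.$$

At fixed $p$ we have $\partial_\varphi E=0$, $\partial_\varphi\Pi=-\sum k_{j2}$ and

$$\partial_bk_j=R_\varphi\,\mathrm{diag}(1,-1)\,R_\varphi^{-1}k_j-R_\varphi e_1 .$$

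Averaging gives

$$\langle\partial_b\Pi\rangle=\Pi\cos2\varphi-N\cos\varphi,\qquad \langle\partial_bE\rangle=\Big(\frac{\Pi^2}{N}-\frac{2U}{2N-1}\Big)\cos2\varphi-\Pi\cos\varphi .$$

Hence $\langle\partial_bU\rangle=-2U\cos2\varphi/(2N-1)$. In the coordinates $w$, $\varphi$, $b$ and $\sigma=(N-\frac12)\ln(U/N)$, we obtain exactly

$$\mathcal D_\varphi=\partial_\varphi,\qquad \mathcal D_b=\partial_b+(w\cos2\varphi-\cos\varphi)\,\partial_w-\cos2\varphi\,\partial_\sigma . \tag{9}$$

A solution in (a) is locally independent of $\varphi$. The functions $1$, $\cos\varphi$ and $\cos2\varphi$ are linearly independent on every interval. So (9) forces $\partial_bS=\partial_wS=\partial_\sigma S=0$, which proves (a).

For (b), fix $L>0$ and follow the fields (9) around a rectangle in the parameters. Raise $b$ from $0$ to $L$ at $\varphi=\pi/2$, turn to $\varphi=0$, lower $b$ to $0$, and turn back. This cycle has length $2L+\pi$, and it acts by

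$$\sigma\mapsto\sigma+2L,\qquad w\mapsto1-e^{-L}+e^{-2L}w .$$

Along it $\sigma$ never decreases and $w$ stays in $[0,1]$.

Start at $\sigma=0$ and at the fixed point $w=1/(1+e^{-L})$. Repeat the cycle $\ell=\lfloor(N-\frac12)\ln2/(2L)\rfloor$ times. The trajectory stays in $\mathcal R$, and $S_N$ changes by $N\ln2+o(N)=2L\ell+o(N)$. This change is at most $\ell(2L+\pi)\Delta(S_N)$. Therefore

$$\liminf_{N\to\infty}\Delta(S_N)\ge\frac{2L}{2L+\pi},$$

and we let $L\to\infty$.

Finally, with a suitable constant cell, $S_B=(N-\frac32)\ln(U/N)=\frac{2N-3}{2N-1}\,\sigma$. Its defect is read off from (9). ∎

In this ensemble the divergence term of [2] thus represents an error of order one, in an entropy of order $N$. No choice of $\delta I$ that keeps the thermodynamic limit can remove it, or lower its maximum over $\mathcal R$ as $N\to\infty$.
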